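\documentclass[12pt,fleqn,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\textit{(\alph*)},noitemsep}

\newcommand\KK{{\mathbb K}}
\newcommand\cA{{\mathcal A}}
\newcommand\cT{{\mathcal T}}
\newcommand\sO{{\mathrm s}}
\newcommand\one{{\mathbf 1}}
\newcommand\auf{\twoheadrightarrow}
\newcommand\tq{{\overline t}}
\newcommand\qq{{\overline q}}
\newcommand\rel[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
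\DeclareMathOperator{\id}{id}

\title{The subobject decomposition via the M\"obius basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Knop decomposed the generating objects of the tensor envelope
  $\cT(\cA,\delta)$ of a regular category into summands indexed by
  subobjects, and described the category in terms of these summands.
  We give a short proof of his theorem. It rests on two product rules
  for the M\"obius transforms of arbitrary relations, both verified by
  summing over subrelations. The decomposition and the description of
  its summands are then read off from these rules.
\end{abstract}

\maketitle

\section{Introduction}

Deligne's category $\Rep S_t$ from \cite{Deligne} interpolates the
representation categories of the symmetric groups. Knop generalized it
in \cite{TERC} to a category $\cT(\cA,\delta)$ depending on a regular
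category $\cA$ and a degree function $\delta$. This category has a
generator $[x]$ for each object $x$ of $\cA$, and each relation
$r\subseteq x\times y$ gives a basis element $\rel r$ of
$\Hom([x],[y])$. Deligne works with smaller generators. The two
constructions are linked by the following result, which is the main
theorem of \cite{Knop}.

\begin{theorem}[Knop]\label{thm:main}
  Let $\delta$ be a degree function on a subobject finite regular
  category $\cA$, and put $\cT=\cT(\cA,\delta)$. Write $R(x,y)$ for
  the set of subobjects of $x\times y$ which surject onto both
  factors. Then each $[x]$ has a direct summand $[x]^*$, and there are
  canonical isomorphisms
  \begin{equation}\label{eq:dec}
    \bigoplus_{u\subseteq x}[u]^*\overset\sim\to[x].
  \end{equation}
  Furthermore:
  \begin{enumerate}
  \item\label{it:a} The assignment $x\mapsto[x]^*$ is functorial for
    isomorphisms, and every object of $\cT$ is a summand of a finite
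    sum of objects $[x]^*$.
  \item\label{it:b} Each of the families $(r)$ and $\{r\}$, with
    $r\in R(x,y)$, defined in \eqref{eq:round} and \eqref{eq:curly},
    is a basis of $\Hom_\cT([x]^*,[y]^*)$. Both are natural for
    isomorphisms.
  \item\label{it:c} In these bases, composition is given by
    \eqref{eq:comp} and \eqref{eq:compcurly}, respectively.
  \item\label{it:d} There is a natural decomposition
    $[x]^*\otimes[y]^*\cong\bigoplus_{r\in R(x,y)}[r]^*$, under which
    the associativity, symmetry and unit constraints come from those
    of the product of $\cA$.
  \item\label{it:e} In the two bases, the tensor product of morphisms
    is given by \eqref{eq:tensround} and \eqref{eq:tenscurly},
    respectively.
  \end{enumerate}
  Properties \ref{it:a}--\ref{it:e}, for either one of the bases,
  determine $\cT$ up to linear symmetric monoidal equivalence.
\end{theorem}

The proof in \cite{Knop} first constructs the projectors onto the
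summands and then studies how they move past the morphisms coming from
$\cA$. The product formulas come last. In this paper we reverse the
order. We define $(r)$ for \emph{all} relations $r$, by
$\rel r=\sum_{s\subseteq r}(s)$, and observe that Knop's formulas for
$(s)(r)$ and $(r)\otimes(r')$ hold in this generality. The more general
statement is easier to prove, because it can be summed over all
subrelations, and the summed formulas reduce to the definitions of
$\rel s\rel r$ and $\rel r\otimes\rel{r'}$. This is
Proposition~\ref{prop:rules}. Applied to diagonals, it yields the
projectors, the morphism spaces between their images, and the tensor
products of these images.

No commutation rules for projectors are needed. In detail, the two
proofs compare as follows.

\begin{center}\small
  \begin{tabular}{p{.17\textwidth}p{.41\textwidth}p{.31\textwidth}}
    Assertion&Proof in \cite{Knop}&Proof here\\
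    \hline
    $(s)(r)$&identities between graphs and their adjoints, and three
    lemmas on projectors&one M\"obius inversion\\
    decomposition&structure of the M\"obius algebra&
    \eqref{eq:comp} for two diagonals\\
    bases&the projector lemmas and a leading term argument&
    \eqref{eq:comp} for one diagonal\\
    $[x]^*\otimes[y]^*$&self-duality and a dimension count&
    \eqref{eq:tens} for two diagonals
  \end{tabular}
\end{center}

\begin{remark}
  The theorem and all its formulas are Knop's, and for
  \eqref{eq:compcurly} we keep his direct computation. The basis $(r)$
  is also known. It is the M\"obius basis of the poset of relations,
  see \cite[\S7]{TERC} and the work of Flake and Mader \cite{FM}. For
  partition algebras it is the orbit basis, whose multiplication rule
  Benkart and Halverson \cite[Thm.~4.8]{BH} derive from the action on
  tensor space. For relations between finite groups, with a particular
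  twist, Boltje and Danz \cite[\S4]{BD} compute the product in this
  basis and find the vanishing in Lemma~\ref{lem:graph}\ref{it:zero}.
  Checking a product rule on partial sums is the device of the
  standard proof that a M\"obius algebra splits, see \cite{Greene} and
  \cite[\S3.9]{Stanley}.

  Another route to $\cT$ is due to Snowden \cite{Snowden}. He
  constructs a pro-oligomorphic group from $\cA$ and a measure from
  $\delta$, and realizes $\cT$ by the permutation modules of
  \cite{HS}. There \eqref{eq:dec} becomes a decomposition into orbits,
  and our two rules can be viewed as the matrix product and the
  Kronecker product. The proof below requires neither the group, nor
  the measure, nor a comparison of two categories.
\end{remark}

\section{The category $\cT(\cA,\delta)$}

This section recalls the definitions from \cite[\S\S2, 3]{TERC}.

Monomorphisms are called \emph{injective}, and $\sO(x)$ is the poset of
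subobjects of $x$. The \emph{image} of a morphism is the least
subobject of the target through which it factors. A morphism whose
image is the whole target is \emph{surjective} and is written $\auf$.

\begin{definition}
  A category $\cA$ is \emph{subobject finite} if every $\sO(x)$ is
  finite. Such a category is \emph{regular} if it has a terminal object
  $\one$ and images, if $x\times_zy$ exists whenever
  $x\to z\leftarrow y$ can be completed to a commutative square, and if
  all pull-backs of surjections exist and are surjective.
\end{definition}

We fix such a category. We use the standard facts that each morphism
is, in an essentially unique way, a surjection followed by an
injection, and that surjections are closed under composition. In
particular, images can be computed in stages.

A limit which does not exist is denoted by $\varnothing$. This symbol
is never counted as a subobject, and $\sO(\varnothing)$ is empty. Any
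object or morphism of $\cT$ labeled by $\varnothing$ is zero.

A \emph{relation} is a subobject $r\subseteq x\times y$. It lies in
$R(u,v)$ for exactly one pair $u\subseteq x$, $v\subseteq y$, namely
the pair of its images. Thus
\begin{equation}\label{eq:partition}
  \sO(x\times y)=\bigsqcup_{u\subseteq x,\ v\subseteq y}R(u,v).
\end{equation}
We write $\Gamma_f$ for the graph of a morphism $f$ and $\Delta_x$ for
the graph of $\id_x$. For $s\subseteq y\times z$, the image of
$r\times_ys$ in $x\times z$ is denoted by $s\circ r$.

\begin{definition}
  Let $\KK$ be a commutative ring. A \emph{degree function} attaches
  to each surjection $e$ an element $\delta(e)\in\KK$. It is required
  to be $1$ on identities, invariant under pull-back, and
  multiplicative under composition.
\end{definition}

Isomorphisms are pull-backs of identities, so they have degree $1$.

\begin{definition}
  Consider the $\KK$-linear category with one object $[x]$ for each
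  object $x$ of $\cA$, in which $\Hom([x],[y])$ is free on the symbols
  $\rel r$, $r\subseteq x\times y$, and
  \begin{equation}\label{eq:defcomp}
    \rel s\rel r=\delta(r\times_ys\auf s\circ r)\,\rel{s\circ r}.
  \end{equation}
  The right side is zero if $r\times_ys=\varnothing$. The tensor
  product is
  \begin{equation}\label{eq:deftens}
    [x]\otimes[x']=[x\times x'],\qquad
    \rel r\otimes\rel{r'}=\rel{r\times r'}.
  \end{equation}
  Here $r'\subseteq x'\times y'$, and $r\times r'$ is regarded as a
  subobject of $(x\times x')\times(y\times y')$. The category
  $\cT=\cT(\cA,\delta)$ is obtained by adjoining finite direct sums
  and images of idempotents.
\end{definition}

The identity of $[x]$ is $\rel{\Delta_x}$. Put $[f]:=\rel{\Gamma_f}$.
Then $\cT$ is symmetric monoidal with unit object $[\one]$. Its
constraints are the morphisms $[f]$, where $f$ is the corresponding
constraint for the product of $\cA$.

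\section{The M\"obius basis of $\cT(\cA,\delta)$}

Our tool is M\"obius inversion \cite[Prop.~3.7.1]{Stanley}: if $F$ and
$G$ are maps from a finite poset with M\"obius function $\mu$ to an
abelian group, then
\begin{equation}\label{eq:inversion}
  F(v)=\sum_{u\le v}G(u)\ \text{ for all }v
  \iff
  G(v)=\sum_{u\le v}\mu(u,v)F(u)\ \text{ for all }v.
\end{equation}
In particular, \emph{a function on a finite poset is determined by its
  partial sums}. For subobjects $u\subseteq v\subseteq x$, the number
$\mu(u,v)$ depends only on the interval between $u$ and $v$, and so not
on $x$.

\begin{definition}
  For an arbitrary relation $r\subseteq x\times y$ define
  $(r):[x]\to[y]$ by
  \begin{equation}\label{eq:round}
    (r):=\sum_{s\subseteq r}\mu(s,r)\rel s,
    \quad\text{or equivalently}\quad
    \rel r=\sum_{s\subseteq r}(s).
  \end{equation}
  For a surjection $e:t\auf w$ put, as in \cite{TERC},
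  \begin{equation}\label{eq:omega}
    \omega_e:=\sum_{u\subseteq t,\ e(u)=w}\mu(u,t)\,\delta(u\auf w).
  \end{equation}
\end{definition}

The morphisms $(r)$ form a basis of $\Hom_\cT([x],[y])$. If $e$ is an
isomorphism then $\omega_e=1$. The two definitions fit together as
follows.

\begin{lemma}\label{lem:push}
  Let $q\to x\times z$ be a morphism, and let $\tq$ denote the image of
  $t\subseteq q$. Then
  \begin{equation}
    \sum_{t\subseteq q}\omega_{t\auf\tq}\ (\tq)=
    \delta(q\auf\qq)\,\rel\qq.
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:round} we must show that, for each $w\subseteq\qq$, the
  coefficient of $(w)$ on the left is $\delta(q\auf\qq)$. Let
  $q'\auf w$ be the pull-back of $q\auf\qq$. Every $t$ with $\tq=w$
  lies in $q'$. For $t\subseteq q'$ put $F(t):=\delta(t\auf w)$ and
  $G(t):=\omega_{t\auf w}$ if $\tq=w$, and $F(t)=G(t):=0$ otherwise.
  Then $G(t)=\sum_{u\subseteq t}\mu(u,t)F(u)$. Indeed, for $\tq=w$ this
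  is \eqref{eq:omega}, and for $\tq\subsetneq w$ all terms vanish. By
  \eqref{eq:inversion} and the invariance of $\delta$ under pull-back,
  the coefficient is
  \begin{equation*}
    \sum_{t\subseteq q'}G(t)=F(q')=\delta(q'\auf w)=\delta(q\auf\qq).
    \qedhere
  \end{equation*}
\end{proof}

We can now prove the two product rules.

\begin{proposition}\label{prop:rules}
  Let $r\subseteq x\times y$, $s\subseteq y\times z$ and
  $r'\subseteq x'\times y'$ be arbitrary relations. Then
  \begin{align}
    (s)\,(r)&=\sum_{\substack{t\in R(r,s)\\t\subseteq r\times_ys}}
    \omega_{t\auf\tq}\ (\tq),\label{eq:comp}\\
    (r)\otimes(r')&=\sum_{w\in R(r,r')}(w).\label{eq:tens}
  \end{align}
  Here $\tq$ is the image of $t$ in $x\times z$, and
  $w\subseteq r\times r'$ is regarded as a relation between
  $x\times x'$ and $y\times y'$.
\end{proposition}

\begin{proof}
  Both sides of \eqref{eq:comp} are functions of $r$ and $s$, that is,
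  functions on the poset $\sO(x\times y)\times\sO(y\times z)$. So it
  suffices to compare their sums over all $r\subseteq r_0$ and
  $s\subseteq s_0$, for given $r_0$ and $s_0$. On the left we get
  $\rel{s_0}\rel{r_0}$. On the right, each subobject $t$ of
  $q:=r_0\times_ys_0$ occurs exactly once, by \eqref{eq:partition} for
  $r_0\times s_0$ and because $r\times_ys=(r\times s)\cap q$. If
  $q=\varnothing$ then both sums are zero. Otherwise they agree by
  Lemma~\ref{lem:push} and \eqref{eq:defcomp}.

  In the same way, sum \eqref{eq:tens} over all $r\subseteq r_0$ and
  $r'\subseteq r_0'$. The left side gives $\rel{r_0}\otimes\rel{r_0'}$.
  By \eqref{eq:partition}, the right side gives
  $\sum_{w\subseteq r_0\times r_0'}(w)=\rel{r_0\times r_0'}$. These
  agree by \eqref{eq:deftens}.
\end{proof}

\section{The subobject decomposition}

The decomposition comes from two cases in which the sum \eqref{eq:comp}
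has at most one term.

\begin{lemma}\label{lem:graph}
  Let $u\subseteq x$, $v,v'\subseteq y$ and $w\subseteq z$. Regard
  $r\in R(u,v)$ and $s\in R(v',w)$ as subobjects of $x\times y$ and
  $y\times z$.
  \begin{enumerate}
  \item\label{it:zero} If $v\ne v'$ then $(s)(r)=0$.
  \item\label{it:iso} If $v=v'$, and $r$ is the graph of an isomorphism
    $u\to v$ or $s$ is the graph of an isomorphism $v\to w$, then
    $(s)(r)=(s\circ r)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $t$ occurs in \eqref{eq:comp}, then its image in $y$ is $v$ when
  computed through $r$, and $v'$ when computed through $s$. This shows
  \ref{it:zero}.

  The two cases of \ref{it:iso} are symmetric, so let $s$ be the graph.
  Then $t:=r\times_ys$ projects isomorphically onto $r$, so no proper
  subobject of $t$ occurs in \eqref{eq:comp}. The object $t$ itself
  does occur, since it surjects onto $s\cong v$. Its coefficient is
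  $1$, since $t\cong r\subseteq u\times v\cong u\times w$ injects into
  $x\times z$.
\end{proof}

For $u\subseteq x$, the diagonal $\Delta_u$ is a subobject of each of
$u\times u$, $u\times x$ and $x\times u$. Accordingly, the symbol
$(\Delta_u)$ defines three morphisms, which we call
\begin{equation}
  p_u^*:[u]\to[u],\qquad\iota_u:[u]\to[x],\qquad\pi_u:[x]\to[u].
\end{equation}
They coincide for $u=x$. By Lemma~\ref{lem:graph}\ref{it:iso}, the
morphism $p_u^*$ is idempotent, $\iota_up_u^*=\iota_u$ and
$p_u^*\pi_u=\pi_u$. So we may define $[u]^*:=p_u^*[u]$ and regard
$\iota_u$ and $\pi_u$ as morphisms between $[u]^*$ and $[x]$.

\begin{proposition}\label{prop:dec}
  The $\iota_u$ and $\pi_u$ are the inclusions and projections of a
  direct sum decomposition $[x]=\bigoplus_{u\subseteq x}[u]^*$. For a
  relation $r\subseteq x\times y$, the blocks of $(r):[x]\to[y]$ are
  \begin{equation}\label{eq:block}
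    \pi_v\,(r)\,\iota_u=
    \begin{cases}
      (r):[u]^*\to[v]^*&\text{if }r\in R(u,v),\\
      0&\text{otherwise,}
    \end{cases}
  \end{equation}
  where $u\subseteq x$, $v\subseteq y$, and on the right $r$ is
  regarded as a subobject of $u\times v$.
\end{proposition}

\begin{proof}
  Formula \eqref{eq:block} is Lemma~\ref{lem:graph}, applied twice. The
  same lemma shows that $\pi_u\iota_u=p_u^*$, that $\pi_{u'}\iota_u=0$
  for $u'\ne u$, and that
  \begin{equation*}
    \sum_{u\subseteq x}\iota_u\pi_u=\sum_{u\subseteq x}(\Delta_u)
    \overset{\eqref{eq:round}}=\rel{\Delta_x}=\id_{[x]},
  \end{equation*}
  because the $\Delta_u$ are exactly the subobjects of $\Delta_x$.
\end{proof}

This proves \eqref{eq:dec}. Since the $[x]$ generate $\cT$, so do the
$[x]^*$.

For an isomorphism $f:x\to x'$ put $[f]^*:=(\Gamma_f):[x]^*\to[x']^*$.
This is functorial by Lemma~\ref{lem:graph}\ref{it:iso}, which
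completes the proof of Theorem~\ref{thm:main}\ref{it:a}. If
$g:y\to y'$ is a second isomorphism, the lemma also gives
\begin{equation}\label{eq:natural}
  [g]^*\,(r)\,[f^{-1}]^*=\bigl((f\times g)(r)\bigr)
  \quad\text{for }r\in R(x,y).
\end{equation}
The subobjects of $\Gamma_f$ are the graphs of the restrictions
$f_u:u\to f(u)$. Hence \eqref{eq:round} and \eqref{eq:block} show that
\eqref{eq:dec} is natural:
\begin{equation}\label{eq:iso}
  [f]=\sum_{u\subseteq x}\iota_{f(u)}\,[f_u]^*\,\pi_u.
\end{equation}

\begin{remark}
  Our objects and morphisms are the same as those of \cite{Knop}.
  Indeed, \eqref{eq:round} says
  \begin{equation}\label{eq:pstar}
    p_x^*=\sum_{u\subseteq x}\mu(u,x)\rel{\Delta_u},
  \end{equation}
  which is the idempotent defining $[x]^*$ there. For $r\in R(x,y)$
  with projections $a:r\to x$ and $b:r\to y$, Knop defines $(r)$ as
  $[b]\,p_r^*\,[a]^\vee$, where $[a]^\vee$ is given by the transposed
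  graph of $a$. For $s\subseteq r$ we have
  $[b]\rel{\Delta_s}[a]^\vee=\rel s$ by \eqref{eq:defcomp}: both fiber
  products involved are $s$, which injects into $x\times r$ and into
  $x\times y$. So \eqref{eq:pstar} turns his definition into
  \eqref{eq:round}.
\end{remark}

\section{The reconstruction of $\cT(\cA,\delta)$ from the summands}

It remains to read off parts \ref{it:b}--\ref{it:e} of
Theorem~\ref{thm:main} and to prove uniqueness. We begin with the
morphism spaces.

\begin{definition}
  For a relation $r\subseteq x\times y$ put
  \begin{equation}\label{eq:curly}
    \{r\}:=p_y^*\,\rel r\,p_x^*:[x]^*\to[y]^*.
  \end{equation}
\end{definition}

By \eqref{eq:block}, the map $\varphi\mapsto p_y^*\varphi p_x^*$ fixes
the basis elements $(r)$ with $r\in R(x,y)$ and kills the others. So
the former are a basis of its image $\Hom_\cT([x]^*,[y]^*)$. Applying
this map to \eqref{eq:round} gives
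\begin{equation}\label{eq:change}
  \{r\}=\sum_{s\in R(x,y),\ s\subseteq r}(s).
\end{equation}
If $r\notin R(x,y)$, the sum is empty and $\{r\}=0$. On $R(x,y)$ the
substitution \eqref{eq:change} is unitriangular, so the $\{r\}$ with
$r\in R(x,y)$ are a basis as well. It also shows that
\eqref{eq:natural} holds for this basis. This proves
Theorem~\ref{thm:main}\ref{it:b}.

Composition in the first basis is given by \eqref{eq:comp}. Note that
for $r\in R(x,y)$ and $s\in R(y,z)$ each $\tq$ in that formula lies in
$R(x,z)$, since $t\auf r\auf x$ and $t\auf s\auf z$. The next lemma
completes part \ref{it:c}.

\begin{lemma}
  Let $r\in R(x,y)$ and $s\in R(y,z)$. For $v\subseteq y$ put
  $q_v:=r\times_yv\times_ys$ and let $\qq_v$ be its image in
  $x\times z$. Then
  \begin{equation}\label{eq:compcurly}
    \{s\}\{r\}=\sum_{\substack{v\subseteq y\\
        r\times_yv\auf x,\ v\times_ys\auf z}}
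    \mu(v,y)\,\delta(q_v\auf\qq_v)\,\{\qq_v\}.
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:defcomp} we have
  $\rel s\rel{\Delta_v}\rel r=\rel s\rel{r\times_yv}
  =\delta(q_v\auf\qq_v)\rel{\qq_v}$. Expanding the middle factor of
  $\{s\}\{r\}=p_z^*\rel s\,p_y^*\,\rel rp_x^*$ by \eqref{eq:pstar}
  therefore gives \eqref{eq:compcurly}, with the sum taken over all
  $v\subseteq y$. The projections of $q_v$ to $r\times_yv$ and
  $v\times_ys$ are pull-backs of $s\auf y$ and $r\auf y$, hence
  surjective. So the two conditions under the sum say exactly that
  $\qq_v\in R(x,z)$, and all other terms vanish.
\end{proof}

Next we take tensor products of objects.

\begin{lemma}\label{lem:objects}
  Let $u\subseteq x$ and $v\subseteq y$. Inside $[u\times v]$ we have
  \begin{equation}\label{eq:objects}
    [u]^*\otimes[v]^*=\bigoplus_{r\in R(u,v)}[r]^*.
  \end{equation}
  The restriction of $\iota_u\otimes\iota_v$ to the summand $[r]^*$ is
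  $\iota_r:[r]^*\to[x\times y]$.
\end{lemma}

\begin{proof}
  Since $\Delta_u\times\Delta_v=\Delta_{u\times v}$, formula
  \eqref{eq:tens} reads
  \begin{equation*}
    (\Delta_u)\otimes(\Delta_v)=\sum_{r\in R(u,v)}(\Delta_r).
  \end{equation*}
  As an identity of endomorphisms of $[u\times v]$, this says
  $p_u^*\otimes p_v^*=\sum_{r\in R(u,v)}\iota_r\pi_r$, which is
  \eqref{eq:objects}. As an identity of morphisms
  $[u\times v]\to[x\times y]$, it gives the second assertion by
  \eqref{eq:block}.
\end{proof}

For isomorphisms $f$ and $g$, the morphism $[f]^*\otimes[g]^*$ is a
restriction of $[f]\otimes[g]=[f\times g]$. Hence \eqref{eq:objects} is
natural by \eqref{eq:iso}.

To find the constraints, apply Lemma~\ref{lem:objects} twice. It shows
that the decomposition
\begin{equation}
  ([x]^*\otimes[y]^*)\otimes[z]^*=
  \bigoplus_{r\in R(x,y)}\ \bigoplus_{t\in R(r,z)}[t]^*
\end{equation}
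is part of the subobject decomposition of $[(x\times y)\times z]$,
namely the part indexed by those $t$ which surject onto all three
factors. The same holds for the other bracketing. The associativity
constraint is the restriction of $[\alpha]$, where
$\alpha:(x\times y)\times z\to x\times(y\times z)$ is the canonical
isomorphism. By \eqref{eq:iso} it is the direct sum of the isomorphisms
$[\alpha_t]^*:[t]^*\to[\alpha(t)]^*$. Likewise, the symmetry is the
direct sum of the $[\sigma_r]^*$, $r\in R(x,y)$, where $\sigma$
exchanges the factors of $x\times y$.

The unit object is $[\one]=\bigoplus_{u\subseteq\one}[u]^*$. No proper
subobject of $\one\times x$ surjects onto $x$, so
Lemma~\ref{lem:objects} gives $[\one]\otimes[x]^*=[\one\times x]^*$. By
\eqref{eq:iso}, the left unit constraint is $[\lambda]^*$ for the
projection $\lambda:\one\times x\to x$. The right one is analogous.
This proves part \ref{it:d}.

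Part \ref{it:e} is the following statement.

\begin{lemma}
  Let $r\in R(x,y)$ and $r'\in R(x',y')$. For $w\in R(r,r')$ let
  $u_w\in R(x,x')$ and $v_w\in R(y,y')$ be its images in $x\times x'$
  and $y\times y'$. For $u\in R(x,x')$ and $v\in R(y,y')$ put
  \begin{equation*}
    w_{u,v}:=u\times_{x\times x'}(r\times r')\times_{y\times y'}v
    =(r\times r')\cap(u\times v).
  \end{equation*}
  Then
  \begin{align}
    (r)\otimes(r')&=\sum_{w\in R(r,r')}\iota_{v_w}\,(w)\,\pi_{u_w},
    \label{eq:tensround}\\
    \{r\}\otimes\{r'\}&=\sum_{\substack{u\in R(x,x')\\v\in R(y,y')}}
    \iota_v\,\{w_{u,v}\}\,\pi_u,\label{eq:tenscurly}
  \end{align}
  where $(w):[u_w]^*\to[v_w]^*$ and $\{w_{u,v}\}:[u]^*\to[v]^*$.
\end{lemma}

\begin{proof}
  Formula \eqref{eq:tensround} is \eqref{eq:tens}, with each term
  written in block form by \eqref{eq:block}. By \eqref{eq:curly} and
  \eqref{eq:objects}, the morphism $\{r\}\otimes\{r'\}$ consists of the
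  blocks of $\rel r\otimes\rel{r'}=\rel{r\times r'}$ with
  $u\in R(x,x')$ and $v\in R(y,y')$. These are
  \begin{equation*}
    \pi_v\,\rel{r\times r'}\,\iota_u
    \overset{\eqref{eq:round},\,\eqref{eq:block}}=
    \sum_{w\in R(u,v),\ w\subseteq r\times r'}(w)
    \overset{\eqref{eq:change}}=\{w_{u,v}\}.\qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  The relation $w_{u,v}$ need not belong to $R(u,v)$. For example, if
  $r$ and $r'$ are diagonals then $w_{u,v}=\Delta_{u\cap v}$. A term of
  \eqref{eq:tenscurly} with $w_{u,v}\notin R(u,v)$ is zero.
\end{remark}

Finally we prove uniqueness. Let $\cT'$ be a $\KK$-linear
pseudo-abelian symmetric monoidal category, equipped with generators,
one of the two kinds of bases, and decompositions of the tensor
products and of the unit object, such that \ref{it:a}--\ref{it:e} hold.
By \ref{it:b} and \ref{it:c}, matching the basis elements gives linear
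bijections between the morphism spaces of the generators which respect
composition, and therefore identities. By \ref{it:a} they extend to an
equivalence $\Phi:\cT\to\cT'$. In either basis the identity of $[x]^*$
has the label $\Delta_x$. By naturality of the bases, $[f]^*$ then has
the label $\Gamma_f$ in both categories, so $\Phi$ preserves the
morphisms $[f]^*$.

The decompositions identify $\Phi([\one])$ with the unit of $\cT'$, and
they give isomorphisms $\Phi(X)\otimes\Phi(Y)\cong\Phi(X\otimes Y)$ for
generators $X$ and $Y$. These are natural in $X$ and $Y$ by \ref{it:e}.
They respect the constraints, because by \ref{it:d} the constraints of
both categories are the same direct sums of morphisms $[f]^*$. A
natural transformation between functors which are additive in each
variable extends uniquely to direct sums and summands. So the
isomorphisms and their compatibilities extend to all objects, and
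$\Phi$ is a symmetric monoidal equivalence. This finishes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
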